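\documentclass[10pt]{article}

\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\lazy}{\mathrm{lazy}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Poisson}{\operatorname{Poisson}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Band Random Graphs: Short Proofs of Connectivity,\\ Spectral Gap, and Hitting-Time Asymptotics}
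\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The band random graph $G(n,p,m)$ is bond percolation on the $m$th power of the $n$-cycle. For $\log n\ll m<n/2$, Chakraborty, Luh and Singh determined its connectivity threshold and critical window, the geometry of its largest component, its spectral gap, and its mean hitting times. We give short proofs of all five theorems at full strength.

The component structure and the upper bound on the diameter come from one breadth-first search, started at an edge. The random-walk results come from one deterministic inequality. It says that the Laplacian of any spanning subgraph of the cycle power is approximately $SDS$, where $D$ is its degree matrix and $S$ is the square root of the normalized Laplacian of the cycle power. The error is controlled by the norm of the centered adjacency matrix. This treats all bandwidths together, and it replaces the $o(1)$ error factors in the spectral-gap and hitting-time theorems by $O((mp)^{-1/2})$.
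\end{abstract}

\section{Introduction}

A random subgraph of a complete graph becomes connected when its last isolated vertex disappears \cite{Bollobas,ER}. How much of this picture survives if only nearby vertices of a cycle may be joined? Chakraborty, Luh and Singh \cite{CLS} answered this question for all bandwidths $m\gg\log n$. Isolated vertices still decide connectivity, while distances and random walks reflect the cycle.

Their proofs use several constructions. The critical window is handled by two connected chains for each vertex, which must cover all but $o(m/\log n)$ of its possible neighbours. The threshold has its own proof. The spectral gap is treated separately for $m=o(n)$ and $m\asymp n$, in the first case by a Schur complement over blocks of length $m/(\log n)^{1/4}$. Hitting times need a second Schur reduction, estimates for boundary layers and effective resistances, and a passage to a quotient cycle and back.

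We prove the same theorems without these constructions. No result of \cite{CLS} is assumed. Apart from textbook facts, the only outside input is the norm bound of Bandeira and van Handel \cite{BvH}, which \cite{CLS} also uses.

\subsection{Model and notation}

We mostly keep the notation of \cite{CLS}. Write $r_{xy}$ for cyclic distance on $\Z_n$. The \emph{host} $H=C_n^m$ joins $x$ and $y$ when $1\le r_{xy}\le m$, and its $nm$ edges are called \emph{admissible}. The graph $G=G(n,p,m)$ keeps each admissible edge independently with probability $p$. Our standing assumption is
\[
\log n\ll m<n/2,
\]
where $a\ll b$ means $a/b\to0$ as $n\to\infty$. Put
\[
\mu:=2mp,\qquad
\kappa_m:=\frac1m\sum_{r=1}^m r^2,\qquad
\Gamma_{n,m}:=\frac1m\sum_{r=1}^m\sin^2\frac{\pi r}{n},\qquad
T_{n,m}:=n+\frac{n^2}{m^2}.
\]
Let $d(x)$ be the degree of $x$ in $G$, let $d_{\min}$ be the least degree, and let $V_G:=2|E(G)|$. We write $N_\iso$ for the number of isolated vertices, $C_1$ for a largest component, and $e_G(X,X')$ for the number of edges between disjoint sets $X$ and $X'$.

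If $G$ is connected, $\gamma_\lazy(G)$ is one minus the second-largest eigenvalue of lazy simple random walk. The mean time for simple random walk to go from $x$ to $y$ is $H_G(x,y)$, and its maximum over $x\neq y$ is $H_{\max}(G)$.

An event holds \emph{with high probability} if its probability tends to one. The letter $C$ denotes an absolute constant that may change from line to line. The norm $\norm{\cdot}$ is the Euclidean norm for vectors and the operator norm for matrices. Estimates about $G(n,p,m)$ are asserted for large $n$.

\subsection{Main results}

Theorems~\ref{thm:threshold}--\ref{thm:hitting} are Theorems 3, 4, 5, 6 and 8 of \cite{CLS}, the last two with explicit error terms.

\paragraph{Connectivity and the critical window.}

\begin{theorem}[Connectivity threshold]\label{thm:threshold}
Let $p=c\log n/(2m)$ with $c>0$ fixed. With high probability, $G$ is disconnected if $c<1$ and connected if $c>1$.
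\end{theorem}

\begin{theorem}[Critical window]\label{thm:window}
Suppose that
\begin{equation}\label{eq:window}
n(1-p)^{2m}\longrightarrow\lambda\in(0,\infty).
\end{equation}
Then $N_\iso$ converges in distribution to $\Poisson(\lambda)$. With high probability, $C_1$ consists of all the non-isolated vertices, so that $|C_1|=n-N_\iso$ and all other components are single vertices. In particular, $\Prob(G\text{ is connected})\to e^{-\lambda}$.
\end{theorem}

The parametrization $1-p=\exp(-(\log n+t)/(2m))$ of \cite{CLS} satisfies \eqref{eq:window} with $\lambda=e^{-t}$.

\paragraph{Geometry of the largest component.}

\begin{theorem}[Block structure and diameter]\label{thm:geometry}
Assume \eqref{eq:window}. Cut $\Z_n$ into $q=\lceil n/m\rceil$ consecutive intervals $B_1,\dots,B_q$ whose sizes differ by at most one. These sizes lie in $[m/2,m]$ for large $n$. Suppose that $\eta_n\to0$, $\eta_nm\to\infty$ and $\log(1/\eta_n)=o(\log n)$. With high probability there are connected sets $H_b\subseteq C_1\cap B_b$ such that, with indices modulo $q$,
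\[
|H_b|\ge(1-\eta_n)|B_b|,\qquad
\tfrac1{20}\,m\log n\le e_G(H_b,H_{b+1})\le m\log n
\qquad\text{for all }b.
\]
Moreover, with high probability,
\[
\frac1C\Bigl(\frac nm+\frac{\log n}{\log\log n}\Bigr)
\le\diam(C_1)\le
C\Bigl(\frac nm+\frac{\log n}{\log\log n}\Bigr).
\]
\end{theorem}

\paragraph{Spectral gap and hitting times.}
Fix $c>1$ and let $p\in[c\log n/(2m),1]$. Lemma~\ref{lem:event} defines an event $\Omega_{n,p}$ whose probability tends to one uniformly over these $p$. Constants in $O_c(\cdot)$ depend only on $c$.

\begin{theorem}[Spectral gap]\label{thm:gap}
We have $\gamma_\lazy(H)=\Gamma_{n,m}$. For large $n$, on $\Omega_{n,p}$, the graph $G$ is connected and
\[
\gamma_\lazy(G)=\bigl(1+O_c(\mu^{-1/2})\bigr)\Gamma_{n,m}.
\]
\end{theorem}

\begin{theorem}[Mean hitting times]\label{thm:hitting}
For large $n$, on $\Omega_{n,p}$, all distinct $x,y$ satisfy
\[
H_G(x,y)=\frac{V_G}{d(y)}+\frac{r_{xy}(n-r_{xy})}{\kappa_m}+O_c\bigl(\mu^{-1/2}T_{n,m}\bigr).
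\]
On the same event,
\[
H_{\max}(G)=\bigl(1+O_c(\mu^{-1/2})\bigr)\Bigl(\frac{V_G}{d_{\min}}+\frac{n^2}{4\kappa_m}\Bigr).
\]
\end{theorem}

Since $\mu\ge\log n$, these error factors vanish uniformly in $p$. We also recover Corollaries 7 and 9 of \cite{CLS}. Let $\varphi(x):=1-x+x\log x$. For $1<\vartheta<\infty$, let $\delta(\vartheta)\in(0,1)$ solve $\vartheta\varphi(\delta)=1$, and set $\delta(\infty):=1$.

\begin{corollary}[Explicit forms]\label{cor:explicit}
The following equivalences hold in probability, uniformly over $p\in[c\log n/(2m),1]$.
\begin{enumerate}
\item If $m=o(n)$, then $\gamma_\lazy(G)\sim\pi^2\kappa_m/n^2\sim\pi^2m^2/(3n^2)$.
\item If $m/n\to\rho\in(0,1/2]$, then $\gamma_\lazy(G)\sim\frac12\bigl(1-\frac{\sin 2\pi\rho}{2\pi\rho}\bigr)$.
\item $H_{\max}(G)\sim n/\delta(\mu/\log n)+n^2/(4\kappa_m)$. In particular, $H_{\max}(H)\sim n+n^2/(4\kappa_m)$.
\end{enumerate}
\end{corollary}

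\subsection{Proof strategy}

\paragraph{Connectivity and diameter.}
A vertex in the critical window has very few neighbours with probability about $1/n$. A union bound over vertices is therefore borderline, and this forces the precision of the chains in \cite{CLS}. We take a union bound over retained edges instead. There are about $n\log n$ of them, and each has very few neighbours with probability only $n^{-2+o(1)}$. A crude search from each edge then reaches a majority of some short interval. Majorities spread from one interval to the next, and two majorities of the same interval meet.

\paragraph{Spectral gap and hitting times.}
When $\mu\asymp\log n$, the Laplacian $L$ of $G$ is not within a factor $1+o(1)$ of its mean, because the degrees are not uniformly concentrated. Theorem~\ref{thm:factor} shows that the degrees are the only obstruction: $L\approx SDS$, where the host determines $S$. The idea is that $I-S$ contains one step of the host walk as a factor, and this step averages out the randomness. The same observation shows that $D$ nearly commutes with $S$. The gap is then read from a Rayleigh quotient, and the hitting times are read from the inverse of $SDS$.

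\subsection{Context and related work}

We know of no proof of Theorems~\ref{thm:threshold}--\ref{thm:hitting} other than that of \cite{CLS}. The later paper \cite{CL} concerns the upper edge of the adjacency spectrum for fixed $p$. The general connectivity criterion of Diskin and Geisler \cite{DG} asks for nearly optimal edge expansion of small sets, which intervals of length $2m$ do not have when $m=o(n)$.

Several ingredients come from \cite{CLS}: working in intervals on which the host is complete, growing a set by breadth-first search and passing it along the cycle, intersecting majorities, and using \cite{BvH}. Our estimate \eqref{eq:YP} extends to all bandwidths their bound on averaged degree fluctuations for $m\asymp n$. The bilinear estimate \eqref{eq:bilinear} plays the role of their bound on the coupling between block averages and fluctuations. The Poisson limit, the sets $H_b$, the lower bound on the diameter and the minimum degree are handled by standard arguments, essentially the same as theirs. The extra factor of about $1/n$ for a pair of vertices is also the classical reason that $G(n,p)$ has no components of size two in its window. The new steps are the use of this factor to start the search, and the factorization with its consequences.

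For a complete host, the spectral gap near the connectivity threshold was found by Hoffman, Kahle and Paquette \cite{HKP}. Multiplicative approximation of Laplacians, including the idea of summing estimates over well-connected pieces, is the subject of spectral sparsification \cite{SS,ST}. Von Luxburg, Radl and Hein \cite{LRH} obtained the term $V_G/d(y)$ by separating $D^{-1}$ from the Green function. Proposition~\ref{prop:green} follows that pattern and identifies the next term. Exact hitting times for the host are studied in \cite{MT}. We claim no novelty for the Fourier estimates in Lemmas~\ref{lem:hostgap} and~\ref{lem:fourier}.

\paragraph{Organization.}
Section~\ref{sec:prelim} lists the tools. Section~\ref{sec:conn} proves Theorems~\ref{thm:threshold}--\ref{thm:geometry}. The factorization is proved in Section~\ref{sec:factor} and applied in Sections~\ref{sec:gap} and~\ref{sec:hitting}. These three sections do not depend on Section~\ref{sec:conn}. Section~\ref{sec:open} poses two questions.

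\section{Preliminaries}\label{sec:prelim}

\subsection{Cells}

Let $m\ge16$. A cyclic interval with $k\ge m$ vertices, possibly all of $\Z_n$, can be cut into consecutive intervals with sizes in $[m/4,m/2]$. To do so, take $\lceil k/\lfloor m/2\rfloor\rceil$ parts of nearly equal size. Fix such a partition
\[
\Z_n=K_1\sqcup\dots\sqcup K_J,\qquad J\le4n/m,
\]
and call its parts \emph{cells}. Two consecutive cells together induce a complete subgraph of $H$.

\subsection{Graphs and random walks}

Let $A$, $D$ and $L=D-A$ be the adjacency, degree and Laplacian matrices of $G$. Let $P:=A_H/(2m)$ be the transition matrix of the host, and put
\[
Z:=A-\mu P,\qquad Y:=D-\mu I.
\]
The matrix $Z$ is supported on admissible edges, and $Y$ is diagonal with $Y(x,x)=(Z\1)(x)$. The matrix $P$ is circulant, with eigenvalues
\[
\theta_k:=\theta(t_k),\qquad
t_k:=\frac{2\pi k}{n},\qquad
\theta(t):=\frac1m\sum_{r=1}^m\cos rt,\qquad 0\le k<n.
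\]

Write $\norm f_D^2:=\ip f{Df}$. For connected $G$, the variational formula for the gap \cite{LP} reads
\begin{equation}\label{eq:variational}
2\gamma_\lazy(G)=\min_{0\neq f\perp\1}\frac{\ip f{Lf}}{\min_{a\in\R}\norm{f-a\1}_D^2}.
\end{equation}
The function $h=H_G(\cdot,y)$ satisfies
\begin{equation}\label{eq:poisson}
Lh=D\1-V_Ge_y,\qquad h(y)=0.
\end{equation}
Indeed, at vertices other than $y$ this is the first-step equation, and both sides have coordinate sum zero.

\subsection{Concentration inequalities}

For a binomial variable $X$ with mean $\nu$, Chernoff's bounds \cite[Theorem~2.1]{JLR} state that
\begin{equation}\label{eq:chernoff}
\Prob(X\le x\nu)\le e^{-\nu\varphi(x)}\quad(0<x<1),\qquad
\Prob(X\ge x\nu)\le e^{-\nu\varphi(x)}\quad(x>1).
\end{equation}
Note that $\varphi(x)\to1$ as $x\downarrow0$, and that $\varphi(3)>1$.

We also use \cite[Corollary~3.12 and Remark~3.13]{BvH} in the following form. Let $X$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent, centered, and at most one in absolute value. If $\sum_y\E X(x,y)^2\le\sigma^2$ for all $x$, then
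\begin{equation}\label{eq:BvH}
\Prob\bigl(\norm X\ge C\sigma+t\bigr)\le n\,e^{-t^2/C}\qquad(t\ge0).
\end{equation}

\begin{lemma}[The good event]\label{lem:event}
Fix $c>1$ and choose $\alpha\in(0,1)$ with $c\varphi(\alpha)>1$. For a suitable absolute constant $C$ and all $p\in[c\log n/(2m),1]$, the event
\[
\Omega_{n,p}:=\bigl\{d_{\min}\ge\alpha\mu,\ \ \norm Z\le C\sqrt\mu\bigr\}
\]
has probability at least $1-n^{1-c\varphi(\alpha)}-n^{-1}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:chernoff} to each degree. Apply \eqref{eq:BvH} to $Z$ with $\sigma^2=\mu$ and $t^2=2C\log n\le2C\mu$.
\end{proof}

\section{Connectivity and the giant component}\label{sec:conn}

In this section we assume \eqref{eq:window}, except in the proof of Theorem~\ref{thm:threshold}. Then $-\log(1-p)=(\log n+O(1))/(2m)\to0$, so
\[
p\to0,\qquad \mu\sim\log n.
\]

\subsection{Breadth-first search from an edge}

Say that a set \emph{fills} a cell if it contains more than half of the vertices of that cell. Put
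\[
R:=10+\Bigl\lceil\frac{\log m}{\log(\mu/80)}\Bigr\rceil=O\Bigl(\frac{\log n}{\log\log n}\Bigr).
\]

\begin{lemma}[Filling one cell]\label{lem:fill}
With high probability, the ball of radius $R+2$ in $G$ around every non-isolated vertex fills some cell.
\end{lemma}

\begin{proof}
Fix an admissible edge $uv$. We describe a search that never examines $uv$ and that fails with probability at most $n^{-2+o(1)}$.

\smallskip\noindent\emph{The first layer.}
Expose the other $4m-2$ admissible edges at $u$ and $v$. The number retained is binomial with mean $(2+o(1))\log n$. By \eqref{eq:chernoff}, it is at least $28\sqrt{\log n}$, except with probability $n^{-2+o(1)}$. These edges lead to at least $14\sqrt{\log n}$ vertices outside $\{u,v\}$. All of them lie in an interval of at most $3m+1$ vertices, and such an interval meets at most $14$ cells. Hence some cell $K$ contains a set $F_0$ of at least $\sqrt{\log n}$ of them.

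\smallskip\noindent\emph{The later layers.}
Run breadth-first search in $G[K\setminus\{u,v\}]$ with layers $F_0,F_1,\dots$, and stop when the visited set fills $K$. Until then, at least $|K|/2-2\ge m/10$ vertices are unvisited. The pairs between these vertices and the current layer $F_j$ are admissible and unexposed. Given the past, $|F_{j+1}|$ is therefore binomial with mean at least
\[
\frac m{10}\bigl(1-(1-p)^{|F_j|}\bigr)
\ge\frac m{20}\min\{p|F_j|,1\}
=\min\Bigl\{\frac{\mu|F_j|}{40},\frac m{20}\Bigr\}.
\]
If $|F_j|\ge\sqrt{\log n}$, this mean is $\gg\log n$. So, except with probability $n^{-3}$,
\[
|F_{j+1}|\ge\min\Bigl\{\frac{\mu|F_j|}{80},\frac m{40}\Bigr\}\ge\sqrt{\log n}.
\]
Suppose that this holds at each of the first $R$ steps that are carried out. Then the search stops within $R$ steps. Otherwise the eleven layers $F_{R-10},\dots,F_R$ would each have at least $m/40$ vertices, and $11m/40>|K|/2$.

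\smallskip\noindent\emph{The union bound.}
The search is independent of the state of $uv$. The expected number of retained edges whose search fails is thus at most $nm\cdot p\cdot n^{-2+o(1)}=n^{-1+o(1)}$. If $uv$ is retained and its search succeeds, then all visited vertices are within distance $R+2$ of both $u$ and $v$.
\end{proof}

\begin{lemma}[Filling the next cell]\label{lem:next}
With high probability, whenever a set fills a cell, its neighbourhood in $G$ fills the next cell.
\end{lemma}

\begin{proof}
If this fails, there are sets $X\subseteq K_j$ and $X'\subseteq K_{j+1}$, each of size at least $m/8$, with $e_G(X,X')=0$. There are at most $n2^m$ such pairs of sets. The probability of failure is therefore at most $n2^m(1-p)^{m^2/64}\le n2^me^{-\mu m/128}\to0$.
\end{proof}

\begin{proposition}[Distances between non-isolated vertices]\label{prop:distance}
With high probability, any two non-isolated vertices are at distance at most $2R+4+J$ in $G$.
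\end{proposition}

\begin{proof}
Let $u$ and $v$ be non-isolated. By Lemmas~\ref{lem:fill} and~\ref{lem:next}, the ball of radius $R+2+J$ around $u$ fills every cell. The ball of radius $R+2$ around $v$ fills some cell, so the two balls intersect.
\end{proof}

\subsection{The critical window and the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Fix $k$. Any $k$ distinct vertices are incident to between $2mk-\binom k2$ and $2mk$ admissible edges. Since $p\to0$, they are all isolated with probability $(1+o(1))(\lambda/n)^k$, uniformly in the choice of vertices. The $k$th factorial moment of $N_\iso$ therefore tends to $\lambda^k$, which gives the Poisson limit. In particular, $N_\iso<n$ with high probability. By Proposition~\ref{prop:distance}, the non-isolated vertices then form one component, which must be $C_1$. On this event, $G$ is connected exactly when $N_\iso=0$.
\end{proof}

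\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
For fixed $\lambda>0$, the value $p_\lambda:=1-(\lambda/n)^{1/(2m)}$ satisfies \eqref{eq:window}, and $p_\lambda\sim\log n/(2m)$. The probability of connectivity increases with $p$. By Theorem~\ref{thm:window}, its upper limit is at most $e^{-\lambda}$ when $c<1$, and its lower limit is at least $e^{-\lambda}$ when $c>1$. Let $\lambda\to\infty$ in the first case and $\lambda\to0$ in the second.
\end{proof}

\subsection{Diameter and block structure}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}]
\emph{The diameter.}
The upper bound is Proposition~\ref{prop:distance}. By \eqref{eq:chernoff}, with high probability all degrees are at most $3\mu$. A ball of radius $r$ then has at most $\min\{2rm+1,(1+3\mu)^r\}$ vertices. Since $|C_1|\ge n/2+1$ with high probability, the diameter is at least $n/(4m)$ and at least $(1-o(1))\log n/\log\log n$.

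\smallskip\noindent\emph{The sets $H_b$.}
We have $2m/3<n/q\le m$, which gives the bounds on the block sizes. Write $\ell=|B_b|$ and $\eta=\eta_n$, and let $H_b$ be a largest component of $G[B_b]$. If $|H_b|<(1-\eta)\ell$, then some union of components of $G[B_b]$ has size in $[\eta\ell,\ell/2]$. When $|H_b|\ge\eta\ell$, take $H_b$ or its complement. Otherwise, add components until the size first reaches $\eta\ell$. The host is complete on $B_b$, so
\[
\Prob\bigl(|H_b|<(1-\eta)\ell\bigr)
\le\sum_{\eta\ell\le s\le\ell/2}\binom\ell s(1-p)^{s(\ell-s)}
\le\sum_{s\ge\eta m/2}\Bigl(\frac e\eta\,e^{-\mu/8}\Bigr)^s=o(n^{-1}).
\]
The last step uses $(e/\eta)e^{-\mu/8}=n^{-1/8+o(1)}$ and $\eta m\to\infty$. Thus all the $H_b$ have the required size with high probability. Their vertices are non-isolated, so they lie in $C_1$.

\smallskip\noindent\emph{The interfaces.}
Condition on the edges inside the blocks. The last $\lfloor m/2\rfloor$ vertices of $B_b$ are completely joined in $H$ to the first $\lfloor m/2\rfloor$ vertices of $B_{b+1}$. Hence the number of admissible edges between $H_b$ and $H_{b+1}$ is at least $(\lfloor m/2\rfloor-\eta m)^2\ge m^2/5$, and it is at most $m^2$. These edges are unexposed, so $e_G(H_b,H_{b+1})$ is binomial with mean between $\mu m/10$ and $\mu m/2$. By \eqref{eq:chernoff}, it violates the stated bounds with probability at most $e^{-m\log n/C}$. A union bound over $b$ finishes the proof.
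\end{proof}

\section{Factorization of the Laplacian}\label{sec:factor}

This section is deterministic. We allow any $16\le m<n/2$, any $\mu>0$, and any spanning subgraph $G$ of $H$. Put
\[
\Pi:=\frac1n\1\1^{\mathsf T},\qquad
\widehat L:=L+\mu\Pi,\qquad
S:=(I-P+\Pi)^{1/2}.
\]
The terms with $\Pi$ serve only to remove the kernel of constants. Since $H$ is connected, $S$ is a positive definite circulant matrix. Its eigenvalues are $1$ and $\sqrt{1-\theta_k}$ for $1\le k<n$, so $\norm S\le\sqrt2$.

\begin{theorem}[Factorization]\label{thm:factor}
There is an absolute constant $C$ such that
\[
\norm{S^{-1}\widehat LS^{-1}-D}\le C\norm Z.
\]
\end{theorem}

The matrices $P$, $\Pi$ and $S$ commute, and $(I-S)(I+S)=P(I-\Pi)$. Hence
\begin{equation}\label{eq:PM}
I-S=PM=MP,\qquad\text{where }M:=(I-\Pi)(I+S)^{-1}\text{ and }\norm M\le1.
\end{equation}
We will use \eqref{eq:PM} together with the fact that a factor $P$ makes the error terms small.

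\subsection{One step of averaging}

For $W\subseteq\Z_n$, let $\norm f_W$ be the Euclidean norm of $f$ restricted to $W$, and put
\[
\cE_W(f):=\frac1{2m}\sum_{xy\in E(H[W])}\bigl(f(x)-f(y)\bigr)^2,\qquad
\cE(f):=\cE_{\Z_n}(f)=\ip f{(I-P)f}\le\norm{Sf}^2.
\]

\begin{lemma}[Local Poincar\'e inequality]\label{lem:poincare}
Let $W$ be a cyclic interval, possibly all of $\Z_n$, with $m\le|W|\le5m$. For every $f$ there is $a\in\R$ with $\norm{f-a\1}_W^2\le C\cE_W(f)$.
\end{lemma}

\begin{proof}
Cut $W$ into consecutive pieces with sizes in $[m/4,m/2]$. There are between $2$ and $20$ pieces. Let $X_i$ be the value of $f$ at a uniform vertex of the $i$th piece, with the choices independent. Consecutive pieces are completely joined in $H$, so $\E(X_i-X_{i+1})^2\le32\,\cE_W(f)/m$. Take $a:=\E X_1$. Independence gives $\E(X_2-a)^2\le\E(X_2-X_1)^2$. By the triangle inequality in $L^2$, every $i$ satisfies $\E(X_i-a)^2\le C\cE_W(f)/m$. Multiply by the size of the piece and sum over $i$.
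\end{proof}

\begin{lemma}[Averaging estimates]\label{lem:average}
For all $f,h\in\R^{\Z_n}$,
\begin{align}
\norm{YP}&\le2\norm Z,\label{eq:YP}\\
|\ip{Pf}{(Y-Z)h}|&\le C\norm Z\sqrt{\cE(f)\,\cE(h)}.\label{eq:bilinear}
\end{align}
\end{lemma}

\begin{proof}
Fix $y$, and let $W$ be the set of vertices within cyclic distance $2m$ of $y$. If $P(x,y)>0$, then $Y(x,x)=(Z\1_W)(x)$. Therefore
\[
\sum_xP(x,y)Y(x,x)^2\le\frac{\norm{Z\1_W}^2}{2m}\le4\norm Z^2.
\]
By Jensen's inequality, $\norm{YPf}^2\le\sum_{x,y}Y(x,x)^2P(x,y)f(y)^2\le4\norm Z^2\norm f^2$. This is \eqref{eq:YP}.

For \eqref{eq:bilinear}, put $g:=Pf$. For a cell $K$, let $K'$ and $K''$ be the sets of vertices within cyclic distance $m$ and $2m$ of $K$. Since $Z$ is symmetric and supported on admissible edges, and $Y$ holds its row sums,
\[
\ip g{(Y-Z)h}=\frac12\sum_K\Sigma_K,\qquad
\Sigma_K:=\sum_{x\in K}\sum_{y\in K'}Z(x,y)\bigl(g(x)-g(y)\bigr)\bigl(h(x)-h(y)\bigr).
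\]
Adding constants to $f$ and $h$ does not change $\Sigma_K$. By Lemma~\ref{lem:poincare}, when estimating $\Sigma_K$ we may thus assume that
\[
\norm f_{K''}^2\le C\cE_{K''}(f),\qquad \norm h_{K''}^2\le C\cE_{K''}(h).
\]
Cauchy--Schwarz gives $|g|\le\norm f_{K''}/\sqrt{2m}$ on $K'$. Now expand the product in $\Sigma_K$. We obtain four sums of the form $\pm\sum_{x\in K,\,y\in K'}a(x)Z(x,y)b(y)$, where $(a,b)$ is $(gh,\1)$, $(g,h)$, $(h,g)$ or $(\1,gh)$. As $|K'|\le3m$, the absolute value of each is at most
\[
\norm Z\,\norm a_{K'}\norm b_{K'}
\le\norm Z\,\frac{\norm f_{K''}}{\sqrt{2m}}\,\sqrt{3m}\,\norm h_{K''}
\le C\norm Z\sqrt{\cE_{K''}(f)\,\cE_{K''}(h)}.
\]
Each vertex lies in at most $18$ of the sets $K''$. Summing over the cells and applying Cauchy--Schwarz proves \eqref{eq:bilinear}.
\end{proof}

\subsection{Proof of the factorization}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
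We have $\widehat L=\mu S^2+Y-Z$. Given $f$, put $w:=Sf$. Then
\begin{align*}
\ip f{\widehat Lf}
&=\mu\norm w^2+\ip w{(Y-Z)w}+\ip{f-w}{(Y-Z)(f+w)}\\
&=\ip w{Dw}-\ip w{Zw}+\ip{PMf}{(Y-Z)(f+w)},
\end{align*}
where the second line uses \eqref{eq:PM}. Also,
\[
\cE(Mf)\le\norm{Mw}^2\le\norm w^2,\qquad
\cE(f+w)\le\norm{(I+S)w}^2\le6\norm w^2.
\]
Hence \eqref{eq:bilinear} gives $|\ip f{\widehat Lf}-\ip w{Dw}|\le C\norm Z\norm w^2$. Here $w$ is arbitrary and $f=S^{-1}w$, so this is the claimed bound on a symmetric matrix.
\end{proof}

\section{Spectral gap}\label{sec:gap}

In this section and the next, $c>1$ is fixed and $p\ge c\log n/(2m)$. We work on $\Omega_{n,p}$, write $\eps:=\mu^{-1/2}$, and let implicit constants depend on $c$. A matrix is $O(b)$ if its norm is $O(b)$. By Lemmas~\ref{lem:event} and~\ref{lem:average} and Theorem~\ref{thm:factor},
\begin{equation}\label{eq:facts}
D\succeq\alpha\mu I,\qquad Z=O(\eps\mu),\qquad YP=O(\eps\mu),\qquad
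S^{-1}\widehat LS^{-1}=D+O(\eps\mu).
\end{equation}

\subsection{The gap of the host}

\begin{lemma}[The first frequency is extremal]\label{lem:hostgap}
We have $\max_{1\le k<n}\theta_k=\theta_1\ge-1/(2m)$. Consequently, $\gamma_\lazy(H)=(1-\theta_1)/2=\Gamma_{n,m}$.
\end{lemma}

\begin{proof}
By symmetry, take $1\le k\le n/2$. Put $x:=\pi/n$ and $j:=\min\{2m+1,\,n-2m-1\}$. The formula for the Dirichlet kernel gives
\[
|1+2m\theta_k|=\frac{|\sin jkx|}{\sin kx},\qquad
1+2m\theta_1=\frac{\sin jx}{\sin x}\ge0.
\]
If $j=0$, there is nothing more to prove. Otherwise, let $s(t):=\sin\min\{t,\pi/2\}$. The function $u\mapsto\log s(e^u)$ is concave, because $t\cot t$ decreases to zero on $(0,\pi/2]$. Since $jx,kx\le\pi/2$, it follows that
\[
|\sin jkx|\sin x\le s(jkx)\,s(x)\le s(jx)\,s(kx)=\sin jx\,\sin kx.
\]
Thus $\theta_k\le\theta_1$.
\end{proof}

\subsection{The gap of the random graph}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
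By \eqref{eq:facts},
\begin{equation}\label{eq:form}
\ip f{Lf}=(1+O(\eps))\norm{Sf}_D^2\qquad\text{for all }f\perp\1.
\end{equation}
So the kernel of $L$ consists of the constants, and $G$ is connected.

\smallskip\noindent\emph{Upper bound.}
Take $f(x)=\cos(2\pi x/n)$. Then $f\perp\1$ and $Sf=\sqrt{2\Gamma_{n,m}}\,f$. Since $\ip f{D\1}=\ip f{Z\1}$ and $V_G\ge\alpha\mu n$,
\[
\min_a\norm{f-a\1}_D^2=\norm f_D^2-\frac{\ip f{Z\1}^2}{V_G}
\ge\Bigl(1-\frac{\norm Z^2}{(\alpha\mu)^2}\Bigr)\norm f_D^2.
\]
Now \eqref{eq:variational} and \eqref{eq:form} give $\gamma_\lazy(G)\le(1+O(\eps))\Gamma_{n,m}$.

\smallskip\noindent\emph{Lower bound.}
Let $\Lambda:=(D/\mu)^{1/2}$. Each diagonal entry of $\Lambda^{\pm1}-I$ is $O(|Y(x,x)|/\mu)$, so $(\Lambda^{\pm1}-I)P=O(\eps)$. By \eqref{eq:PM}, the matrix $F:=S^{-1}-I$ equals both $PMS^{-1}$ and $S^{-1}MP$. Therefore
\[
\Lambda S^{-1}\Lambda^{-1}-S^{-1}=(\Lambda-I)F\Lambda^{-1}+F(\Lambda^{-1}-I)=O\bigl(\eps\norm{S^{-1}}\bigr).
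\]
For every $f$, it follows that
\[
\norm f_D\le\norm{\Lambda S^{-1}\Lambda^{-1}}\,\norm{Sf}_D\le(1+O(\eps))\norm{S^{-1}}\,\norm{Sf}_D.
\]
With \eqref{eq:variational} and \eqref{eq:form}, this gives $2\gamma_\lazy(G)\ge(1-O(\eps))\norm{S^{-1}}^{-2}$. Finally, Lemma~\ref{lem:hostgap} and $2m\ge\mu$ show that
\[
\norm{S^{-1}}^{-2}=\min\{1,2\Gamma_{n,m}\}\ge\frac{2\Gamma_{n,m}}{1+\eps^2}.\qedhere
\]
\end{proof}

\section{Hitting times}\label{sec:hitting}

We abbreviate $T_{n,m}$ to $T$.

\subsection{Two Fourier sums}

\begin{lemma}[Comparison with the cycle]\label{lem:fourier}
We have $\tr S^{-2}=O(T)$. Uniformly over integers $0\le r\le n$,
\[
\sum_{k=1}^{n-1}(1-\cos rt_k)\frac{\theta_k}{1-\theta_k}
=\frac{r(n-r)}{\kappa_m}+O\Bigl(\frac n{\sqrt m}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $0<t\le\pi$ and put $\psi(t):=\kappa_m(1-\cos t)$, which is of order $m^2t^2$. If $mt>2\pi$, summing a geometric series gives $|\theta(t)|\le\pi/(mt)<1/2$. If $mt\le2\pi$, the terms of $\theta$ with index at most $m/2$ give $1-\theta(t)\ge m^2t^2/C$, and Taylor expansion gives $1-\theta(t)=\psi(t)+O(m^4t^4)$. In both cases,
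\[
\frac1{1-\theta(t)}=O\Bigl(1+\frac1{m^2t^2}\Bigr),\qquad
\frac{\theta(t)}{1-\theta(t)}-\frac1{\psi(t)}=O\Bigl(\min\Bigl\{1,\frac1{mt}\Bigr\}\Bigr)=O\Bigl(\frac1{\sqrt{mt}}\Bigr).
\]
Sum these bounds over $t=t_k$ with $1\le k\le n/2$, and use the symmetry $k\leftrightarrow n-k$. The first sum is $O(T)$, which bounds the trace. The second is $O(n/\sqrt m)$. It remains to note that
\[
\sum_{k=1}^{n-1}\frac{1-\cos rt_k}{1-\cos t_k}
=\sum_{k=1}^{n-1}\Bigl|\sum_{j=0}^{r-1}e^{ijt_k}\Bigr|^2=nr-r^2
\]
by Parseval's identity.
\end{proof}

\subsection{The Green function}

\begin{proposition}[Inverse of the Laplacian]\label{prop:green}
On $\Omega_{n,p}$ we have $S\widehat L^{-1}S=O(1/\mu)$ and
\[
\widehat L^{-1}=D^{-1}+\frac1\mu(S^{-2}-I)+\frac1\mu S^{-1}\Xi S^{-1},
\qquad\text{where }\ \Xi=O(\eps).
\]
\end{proposition}

\begin{proof}
Inverting the last relation in \eqref{eq:facts} gives $S\widehat L^{-1}S=D^{-1}+O(\eps/\mu)$. Put $U:=D^{-1}-\mu^{-1}I=-\mu^{-1}D^{-1}Y$. By \eqref{eq:PM} and \eqref{eq:facts}, $U(I-S)=UPM=O(\eps/\mu)$, and its transpose $(I-S)U$ obeys the same bound. Hence
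\[
U-SUS=U(I-S)+(I-S)US=O(\eps/\mu).
\]
Thus $S\widehat L^{-1}S=\mu^{-1}I+SUS+O(\eps/\mu)$. Multiply by $S^{-1}$ on both sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
Put $b:=e_y-e_x$. On $\1^\perp$ the matrices $L$ and $\widehat L$ agree. Also, $D\1=\mu\1+Z\1$ and $\widehat L\1=\mu\1$. So \eqref{eq:poisson} gives
\begin{equation}\label{eq:hitgreen}
H_G(x,y)=\ip b{\widehat L^{-1}(V_Ge_y-D\1)}
=V_G\ip b{\widehat L^{-1}e_y}-\ip b{\widehat L^{-1}Z\1}.
\end{equation}
We need three estimates. The first follows from \eqref{eq:facts}. The others follow from Lemma~\ref{lem:fourier}, since $S$ is circulant:
\[
V_G=n\mu+\ip\1{Z\1}=(1+O(\eps))n\mu,\qquad
\norm{S^{-1}e_v}^2=\frac{\tr S^{-2}}n=O\Bigl(\frac Tn\Bigr),\qquad
\norm{S^{-1}}^2=O(T).
\]
The last term of \eqref{eq:hitgreen} has absolute value at most
\[
\norm{S^{-1}b}\,\norm{S\widehat L^{-1}S}\,\norm{S^{-1}}\,\norm Z\sqrt n=O(\eps T).
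\]
In the other term, substitute Proposition~\ref{prop:green}. The matrix $D^{-1}$ contributes exactly $V_G/d(y)$. The matrix containing $\Xi$ contributes $O(n\cdot\eps\cdot T/n)=O(\eps T)$. Expanding in the Fourier basis, the remaining contribution is
\[
\frac{V_G}{\mu}\ip b{(S^{-2}-I)e_y}
=\frac{V_G}{n\mu}\sum_{k=1}^{n-1}(1-\cos r_{xy}t_k)\frac{\theta_k}{1-\theta_k}
=\frac{r_{xy}(n-r_{xy})}{\kappa_m}+O(\eps T).
\]
Here we used Lemma~\ref{lem:fourier} and $\mu\le2m$. This proves the expansion.

Both main terms are maximized by taking $d(y)=d_{\min}$ and $r_{xy}=\lfloor n/2\rfloor$. Their sum is then $V_G/d_{\min}+n^2/(4\kappa_m)+O(1)$. Since $V_G/d_{\min}\ge n$ and $\kappa_m\le m^2$, this is at least $T/4-O(1)$. The formula for $H_{\max}(G)$ follows.
\end{proof}

\subsection{Explicit forms}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
The first two statements follow from Theorem~\ref{thm:gap}, by Taylor expansion of $\Gamma_{n,m}$ when $m=o(n)$ and by viewing it as a Riemann sum when $m/n\to\rho$.

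For the third, the function $\delta$ is continuous on $(1,\infty]$, and $V_G\sim n\mu$ on $\Omega_{n,p}$. By passing to subsequences, it therefore suffices to show that $d_{\min}/\mu\to\delta(\vartheta)$ in probability whenever $\mu/\log n\to\vartheta\in[c,\infty]$. For fixed $0<x<\delta(\vartheta)$, a union bound and \eqref{eq:chernoff} give $d_{\min}>x\mu$ with high probability. If $\vartheta=\infty$, the bound $d_{\min}\le V_G/n$ completes the argument.

Let $\vartheta<\infty$, so that $p\to0$. Fix $x\in(\delta(\vartheta),1)$, and put $k:=\lfloor x\mu\rfloor$ and $\beta:=\Prob(d(0)\le k)$. Stirling's formula gives
\[
\beta\ge\frac{((2m-k)p)^k}{k!}(1-p)^{2m}=e^{-(1+o(1))\mu\varphi(x)},
\]
so $n\beta\to\infty$. For $u\neq v$, conditioning on the absence of the edge $uv$ can only raise the probability that both degrees are at most $k$. Under this conditioning the two degrees are independent, and each is at most $k$ with probability at most $\beta/(1-p)$. The number of vertices of degree at most $k$ thus has mean $n\beta$ and second moment at most $n\beta+(n\beta)^2/(1-p)^2$. By Chebyshev's inequality, it is positive with high probability. The statement about the host is the case $p=1$.
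\end{proof}

\section{Open problems}\label{sec:open}

\paragraph{Random walk inside the window.}
Theorem~\ref{thm:factor} gives a relative approximation only when $d_{\min}\gg\norm Z$. This fails in the critical window, where there are vertices of degree one. Does the spectral gap of $C_1$ remain asymptotic to $\Gamma_{n,m}$ there?

\paragraph{Other hosts.}
The proof of Theorem~\ref{thm:factor} uses little more than a bounded-overlap cover of the host by sets that have size comparable to the degree and satisfy a Poincar\'e inequality. Can it be used to obtain the hitting-time formulas on higher-dimensional tori that are asked for in \cite{CLS}?

\end{document}
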